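\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,xspace}

\newcommand{\el}{\ensuremath{\mathcal{EL}}\xspace}
\newcommand{\eli}{\ensuremath{\mathcal{ELI}}\xspace}
\newcommand{\dlh}{\ensuremath{\textit{DL-Lite}_{\mathit{horn}}}\xspace}
\newcommand{\On}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Bits}{\mathbb{B}}
\newcommand{\lT}{\mathsf{T}}
\newcommand{\lF}{\mathsf{F}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\mem}{\mathit{mem}}
\newcommand{\rt}{\mathit{root}}
\newcommand{\tree}{\mathit{tree}}
\newcommand{\cyc}{\mathit{cyc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

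\title{Learning Conjunctive Queries under Ontologies:\\
Exponential for \el, Polynomial for \dlh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In exact learning under a Description Logic ontology, a learner has to identify a target query by asking membership and equivalence queries. Under \el ontologies, polynomial time suffices for conjunctive queries that are chordal and symmetry-free, and it has been open whether either restriction can be dropped. We show that neither can: for \eli concepts, and also for symmetry-free conjunctive queries, every learner needs queries of exponential total size, even if all counterexamples are small. The proof hides information with a device that resembles the one-step weakenings used in gentle ontology repair. In contrast, we show that under \dlh ontologies all conjunctive queries can be learned in polynomial time by iterated weakening.
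\end{abstract}

\section{Introduction}

Description logics (DLs) are used to formulate ontologies, which supply background knowledge when data is queried. The two main lightweight families, \el and \textit{DL-Lite}, underlie the EL and QL profiles of OWL\,2. Writing a query over a large ontology is difficult for a domain expert, who may nevertheless find it easy to say whether a given example should be an answer. Angluin's model of exact learning \cite{An88} captures this situation. A learner may submit examples for classification, and may propose a query and receive a counterexample. The question is whether the intended query can always be found with polynomial effort.

The ontology makes this harder because it can conceal why an example is an answer. Assume that it contains the axiom
$$
\mathit{Surgeon}\sqsubseteq \exists\mathit{performs}.\mathit{Operation}\sqcap\exists\mathit{holds}.\mathit{License},
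$$
and that the learner is told that $a$ is an answer given the data $\mathit{Surgeon}(a)$. To find out which part of the axiom matters, the learner can replace the assertion by the weaker one $(\exists\mathit{holds}.\mathit{License})(a)$ and ask again. Learning thus calls for the operation that Baader, Kriegel, Nuradiansyah, and Pe\~naloza \cite{BKNP18} study for the purpose of repair: weakening a statement in small steps instead of deleting it.

Several learning algorithms are known. Without ontologies, conjunctive queries (CQs) are learnable in polynomial time \cite{CDK13}. For the tree-shaped ones, which are the concepts of the DL \eli, membership queries suffice \cite{CD21}. Funk, Jung, and Lutz showed that \eli concepts remain learnable in polynomial time under several dialects of \textit{DL-Lite}, including \dlh \cite{FJL22a,FJL22b}. Under \el ontologies, they obtained polynomial time learnability for CQs that are both \emph{chordal} and \emph{symmetry-free} \cite{FJL21}. This class contains all \el concepts, but not all \eli concepts. The same paper rules out polynomial learnability under \eli ontologies, for which already subsumption is ExpTime-complete. It leaves open whether all \eli concepts, or all symmetry-free CQs, can be learned under \el ontologies. To our knowledge these questions have remained open, as has the case of arbitrary CQs under \textit{DL-Lite} ontologies. The thesis \cite{Funk25} gives a comprehensive account of the area.

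In this paper, we answer both questions about \el in the negative (Theorem~\ref{thm:el}). The lower bound is exponential, needs no complexity assumption, and holds even if the learner may propose arbitrary CQs. In contrast to the one in \cite{FJL21}, it applies to a setting with tractable reasoning, since \eli concepts can be evaluated in polynomial time under \el ontologies \cite{BOSX13}. Our second result is that, under \dlh ontologies, all CQs are learnable in polynomial time, with no restriction on cycles, arity, or connectedness (Theorem~\ref{thm:lite}).

Our proofs have three points of contact with \cite{BKNP18}. The first is the \emph{upper neighbor} of a concept, that is, its gentlest proper weakening (see also \cite{Kr19}). Upper neighbors and their generalizations have so far served to design learning algorithms \cite{CD21,FJL22a}. Part of our target query has the shape of one, and makes informative examples trivially positive. The second is that axioms such as $A\equiv\exists r.A$ can restore an assertion from its own consequences, which is the reason given in \cite{BKNP18} why optimal repairs need not exist. The third, used for our positive result, is to iterate a weakening relation all of whose chains have polynomial length.

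\section{Basic definitions}

We first fix the ontology and query languages, and then recall the learning model of \cite{FJL21}.

\subsection{Description Logics and Queries}

A \emph{role} $R$ is a role name $r$ or its inverse $r^-$. We put $(r^-)^-=r$ and identify $R(a,b)$ with $R^-(b,a)$. \emph{\eli concepts} are given by
$$
C::= A\mid\top\mid C\sqcap C\mid\exists R.C,
$$
where $A$ is a concept name, and have the usual semantics. \emph{\el concepts} are those without inverse roles. An \emph{\el ontology} is a finite set of inclusions $C\sqsubseteq D$ between \el concepts, and $C\equiv D$ abbreviates two inclusions. A \emph{basic concept} is a concept name or a concept $\exists R.\top$, written $\exists R$. A \emph{\dlh ontology} \cite{ACKZ09} is a finite set of inclusions $B_1\sqcap\dots\sqcap B_k\sqsubseteq B$, where $k\geq0$, the $B_i$ are basic, and $B$ is basic or $\bot$.

An \emph{ABox} is a finite non-empty set of assertions $A(a)$, $\top(a)$, and $r(a,b)$. A \emph{CQ} $q(\bar x)$ is a non-empty conjunction of such atoms over variables, together with a tuple $\bar x$ of answer variables that may contain repetitions. The other variables are existentially quantified. We view \eli concepts as unary tree-shaped CQs. A CQ holds of $\bar d$ in an interpretation iff there is a homomorphism from its atoms to the interpretation that sends $\bar x$ to $\bar d$. We write $\A,\On\models q(\bar a)$ if $q$ holds of $\bar a$ in all models of $\A$ and $\On$. It suffices to test this in a \emph{universal model}, that is, a model with a homomorphism to every model that respects the individuals. Its elements other than the individuals are called \emph{anonymous}.

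Cycles in CQs are understood without regard to the direction of atoms. Following \cite{FJL21}, a CQ is \emph{chordal} if each cycle of length at least four through a quantified variable has a chord. It is \emph{symmetry-free} if, for any two atoms $r(y_1,x)$, $r(y_2,x)$ with $r$ a role name and $y_1\neq y_2$, either $x$ is an answer variable, or one of the two atoms lies on a cycle, or one of $x,y_1,y_2$ carries a loop. Every \eli concept is chordal.

\subsection{Learning Queries}

The learner knows an ontology $\On$, the arity of a \emph{target} CQ $q_T$, and a finite signature $\Sigma$ containing the symbols of $\On$ and $q_T$. It must output a CQ that is \emph{equivalent} to $q_T$, in the sense of having the same answers under $\On$ on all ABoxes. It can put two kinds of questions to an oracle.
\begin{itemize}
\item A \emph{membership query} $(\A,\bar a)$ asks whether $\A,\On\models q_T(\bar a)$.
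\item An \emph{equivalence query} consists of a CQ $q_H$, the \emph{hypothesis}. The oracle confirms that $q_H$ is equivalent to $q_T$, or returns a \emph{counterexample} $(\A,\bar a)$ on which the two differ.
\end{itemize}

\begin{definition}\label{def:learn}
A class of targets is \emph{polynomial time learnable} under a class of ontologies if there is a learner whose running time, at every moment, is bounded by a polynomial in the sizes of $q_T$, $\On$, $\Sigma$, and the largest counterexample received so far. It is \emph{polynomial query learnable} if such a bound holds for the total size of the queries asked so far.
\end{definition}

The first property implies the second. We allow arbitrary CQs as hypotheses, so our lower bound also covers learners whose hypotheses must belong to the class of targets.

\section{A Lower Bound for \el Ontologies}

Fix $n\geq2$ and let $[n]=\{1,\dots,n\}$. We call the two concept names in $\Bits=\{\lT,\lF\}$ \emph{letters}. For $b\in\Bits$, the other letter is $\bar b$, and for words $w\in\Bits^n$ we define $\bar w$ letter by letter. An $r$-path $d_0,d_1,\dots,d_n$ \emph{spells} $w$ if $d_j$ satisfies $w_j$ for all $j\in[n]$. We refer to $d_j$ as position $j$ of the path.

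As in the lower bound of \cite{FJL21}, the target asks for paths that spell a secret word, the ontology generates trees that contain many such paths, and an adversary in the style of \cite{An88} keeps the word undetermined. The learner could find the word by binary search if it could present a chosen half of all words in a small ABox. There are two ways of doing so: using a part of a generated tree, or using an ABox in which many paths share their elements. The first will be blocked by the ontology. The second underlies the algorithm of \cite{FJL21}, and will be blocked by the target.

\subsection{Ontologies that Resist Weakening}

We use the \emph{generators} $X$, $Z$, $K^{\ell,b}$, and $N^{\ell,b}$, where $\ell\in[n]$ and $b\in\Bits$. Each generator $G$ comes with concept names $G_0,\dots,G_n$, called \emph{states}. There are further concept names $L_0,\dots,L_n$, called \emph{markers}.

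\begin{definition}
The \el ontology $\On_n$ consists of the following axioms, for all generators $G$, all $j,\ell\in[n]$, and all $b,\beta\in\Bits$:
\begin{align}
&G_{j-1}\equiv\exists r.(\beta\sqcap G_j),
 \quad\text{unless } G=N^{j,\bar\beta},\label{ax:tree}\\
&\exists r.(\bar b\sqcap N^{\ell,b}_\ell)\sqsubseteq X_{\ell-1},\label{ax:wrong}\\
&Z_{j-1}\sqsubseteq\exists r.X_j,\label{ax:blank}\\
&X_n\sqsubseteq\bigsqcap_{k=0}^nL_k,\quad
 Z_n\sqsubseteq\bigsqcap_{k=1}^nL_k,\quad
 K^{\ell,b}_n\sqsubseteq L_\ell,\quad
 N^{\ell,b}_n\sqsubseteq L_0,\label{ax:mark}\\
&K^{\ell,b}_0\sqsubseteq N^{\ell,b}_0,\qquad
 Z_0\sqcap N^{\ell,b}_0\sqsubseteq X_0.\label{ax:top}
\end{align}
\end{definition}

Thus $X$, $Z$, and $K^{\ell,b}$ generate paths for all words, and $N^{\ell,b}$ does so for the words with $b$ at position $\ell$.

We use the following universal model $\U(\A)$ of an ABox $\A$ and $\On_n$. First label each individual with the concept names entailed for it. Then, recursively, give each element with a state $G_{j-1}$ one fresh $r$-successor for each existential restriction required of this state by \eqref{ax:tree} or \eqref{ax:blank}. The successor is labeled with the concept names in that restriction and, if $j=n$, with the markers that \eqref{ax:mark} prescribes for its state.

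Every anonymous element has exactly one incoming edge, exactly one state, and at most one letter. Its state has an index $j\geq1$, and its successors that carry a letter are precisely those created by \eqref{ax:tree}. Hence no axiom requires further labels on it. The interpretation maps into every model by construction, and therefore no axiom requires further labels on the individuals either. So $\U(\A)$ is indeed a universal model.

For $w\in\Bits^n$ and $0\leq k\leq n$, we define
$$
P_{w,k}:=\exists r.(w_1\sqcap\exists r.(w_2\sqcap\dots\sqcap\exists r.(w_n\sqcap L_k)\dots)),
\qquad
P_w:=\bigsqcap_{k=0}^nP_{w,k}.
$$

\begin{lemma}\label{lem:ont}
The following hold in every model of $\On_n$.
\begin{enumerate}
\item[(a)] $X_0\sqsubseteq P_w$ for all $w\in\Bits^n$.
\item[(b)] $K^{1,u_1}_0\sqcap\dots\sqcap K^{n,u_n}_0\sqsubseteq P_w$ for all $u,w\in\Bits^n$ with $w\neq\bar u$.
\item[(c)] If the path $d_0,\dots,d_n$ spells a word and $d_n$ satisfies $G_n$, then $d_0$ satisfies $G_0$ or $X_0$.
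\end{enumerate}
\end{lemma}

\begin{proof}
Axioms \eqref{ax:tree} and \eqref{ax:mark} yield (a), and also $K^{\ell,u_\ell}_0\sqsubseteq P_{w,\ell}$ for all $\ell\in[n]$. If $w\neq\bar u$, then $w_\ell=u_\ell$ for some $\ell$, and so $K^{\ell,u_\ell}_0\sqsubseteq N^{\ell,u_\ell}_0\sqsubseteq P_{w,0}$. This proves (b). For (c), note that $d_j$ has a letter for every $j\geq 1$. If $d_j$ satisfies $G_j$, then $d_{j-1}$ satisfies $G_{j-1}$ by \eqref{ax:tree} or $X_{j-1}$ by \eqref{ax:wrong}. If $d_j$ satisfies $X_j$, then $d_{j-1}$ satisfies $X_{j-1}$. The statement follows by downward induction on $j$.
\end{proof}

Part (c) says that a generated tree cannot be weakened to one of its subtrees: the subtree restores the whole tree, or even $X_0$.

\subsection{Targets Shaped like Upper Neighbors}

If a small ABox contains paths for many words, then two of these paths must meet. For $\ell\in[n]$, let $c_\ell(y)$ be the CQ that consists of two $r$-paths of length $n$ from $y$ to a common endpoint, otherwise disjoint, with $\lT$ at position $\ell$ of the first and $\lF$ at position $\ell$ of the second. An element satisfying $c_\ell$ is said to have a \emph{conflict at $\ell$}. It then also satisfies the \eli concept
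$$
C_\ell:=(\exists r.)^n\big((\exists r^-.)^{n-\ell}\,\lT\sqcap(\exists r^-.)^{n-\ell}\,\lF\big).
$$
We want a conflict at \emph{any} position to make the secret word irrelevant. This is a disjunction, which a CQ cannot state directly. Now recall from \cite{BKNP18} that, for distinct concept names $S_1,\dots,S_n$, the concept $\exists e.(S_1\sqcap\dots\sqcap S_n)$ has the upper neighbor
$$
\bigsqcap_{\ell\in[n]}\exists e.\bigsqcap_{k\neq\ell}S_k.
$$
Each of its $n$ witnesses lacks just one conjunct, and supplying any one of them undoes the weakening. We arrange for a conflict at $\ell$ to supply $S_\ell$, by taking a second role name $e$ and setting
$$
S_\ell:=\exists e^-.\exists e.C_\ell.
$$
We also label the witnesses with $X_0$, so that they satisfy every $P_w$.

\begin{definition}
The binary CQ $\varphi^{\tree}(x,z)$ is
$$
e(x,z)\wedge\Big(\bigsqcap_{k\in[n]}S_k\Big)(z)\wedge
\Big(\bigsqcap_{\ell\in[n]}\exists e.\big(X_0\sqcap\bigsqcap_{k\neq\ell}S_k\big)\Big)(x).
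$$
The binary CQ $\varphi^{\cyc}(x,z)$ is the conjunction of
$$
e(x,z),\quad e(x,a_\ell),\quad X_0(a_\ell),\quad e(p_k,z),\quad e(p_k,y_k),\quad c_k(y_k)
$$
for all $k,\ell\in[n]$, and of $e(p_k,a_\ell)$ for all $k\neq\ell$. For $\varphi\in\{\varphi^{\tree},\varphi^{\cyc}\}$ and $w\in\Bits^n$, we put
$$
q_w(x):=\exists z\,\big(\varphi(x,z)\wedge P_w(z)\big).
$$
\end{definition}

Note that $\varphi^{\cyc}$ implies $\varphi^{\tree}$. For $\varphi=\varphi^{\tree}$, the query $q_w$ is an \eli concept. For $\varphi=\varphi^{\cyc}$, it is symmetry-free. Indeed, the only variables with two incoming atoms are $z$, the $a_\ell$, and the endpoints of the $c_k$. Each atom entering $z$ or $a_\ell$ lies on a cycle $x,z,p_k,a_\ell$ with $k\neq\ell$, and each $c_k$ is itself a cycle. Everything in the rest of this section holds for both choices of $\varphi$.

\begin{lemma}\label{lem:tip}
Assume that $\varphi(d,d')$ holds in an interpretation and that $d'$ has a conflict at some $\ell$. Then $\varphi(d,d'')$ holds for an element $d''$ that satisfies $X_0$.
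\end{lemma}

\begin{proof}
For $\varphi^{\tree}$, let $d''$ be an $e$-successor of $d$ that satisfies $X_0$ and all $S_k$ with $k\neq\ell$. It satisfies $S_\ell$ as well, since its $e$-predecessor $d$ has the $e$-successor $d'$, which satisfies $C_\ell$.

For $\varphi^{\cyc}$, let $h$ be a homomorphism witnessing $\varphi(d,d')$, and put $d'':=h(a_\ell)$. Change $h$ by sending $z$ to $d''$, $p_\ell$ to $d$, and the subquery $c_\ell(y_\ell)$ to the conflict of $d'$. The atoms $e(x,z)$ and $e(p_k,z)$ for $k\neq\ell$ are preserved because $h$ preserves $e(x,a_\ell)$ and $e(p_k,a_\ell)$. The atoms leaving $p_\ell$ are preserved because $d'$ and all $h(a_j)$ are $e$-successors of $d$. No other atom outside $c_\ell(y_\ell)$ is affected.
\end{proof}

We can now show that the answer to a small membership query is the same for almost all targets.

\begin{proposition}\label{prop:mq}
Let $\A$ be an ABox with $m$ individuals, let $a$ be one of them, and let $W:=\{w\in\Bits^n\mid\A,\On_n\models q_w(a)\}$. Then $|W|\geq2^n-1$ or $|W|\leq m^2$.
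\end{proposition}

\begin{proof}
Assume that $|W|<2^n-1$. Call $d$ \emph{active} if $\varphi(a,d)$ holds in $\U(\A)$. Active elements are individuals, since anonymous elements have no $e$-edges. We have $w\in W$ iff some active element satisfies $P_w$. For every active $d$ we thus obtain:
\begin{enumerate}
\item[(i)] $d$ does not satisfy $X_0$, by Lemma~\ref{lem:ont}(a);
\item[(ii)] for some $k\in[n]$, $d$ satisfies neither $K^{k,\lT}_0$ nor $K^{k,\lF}_0$, by Lemma~\ref{lem:ont}(b);
\item[(iii)] $d$ has no conflict, by Lemma~\ref{lem:tip} and (i).
\end{enumerate}
Let $w\in W$, and choose an active $d$ that satisfies $P_w$. For $0\leq k\leq n$, choose a path $\pi_k$ from $d$ that spells $w$ and ends in an element with the marker $L_k$.

\medskip\noindent
\emph{\textbf{Claim:}} One of the paths $\pi_k$ ends in an individual.

\smallskip\noindent
\emph{Proof of claim.} Assume that they all end in anonymous elements. The end of $\pi_0$ has the state $X_n$ or a state $N^{\ell,b}_n$. By Lemma~\ref{lem:ont}(c) and (i), $d$ satisfies some $N^{\ell,b}_0$. By \eqref{ax:top} and (i), it therefore does not satisfy $Z_0$. Now take $k$ as in (ii). The end of $\pi_k$ has one of the states $X_n$, $Z_n$, $K^{k,\lT}_n$, $K^{k,\lF}_n$. By Lemma~\ref{lem:ont}(c), $d$ satisfies one of $X_0$, $Z_0$, $K^{k,\lT}_0$, $K^{k,\lF}_0$. All four have been excluded, which proves the claim.

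\medskip
We can thus assign to each $w\in W$ a pair $(d,d')$ of individuals such that $d$ is active and some path from $d$ to $d'$ spells $w$. If two words that differ at position $\ell$ were assigned the same pair, then $d$ would have a conflict at $\ell$, contrary to (iii). Hence $|W|\leq m^2$.
\end{proof}

\subsection{Small Counterexamples}

It remains to deal with equivalence queries. Here it would not be enough to refute each hypothesis by a counterexample of comparable size. Definition~\ref{def:learn} would then permit the learner to double the size of its hypotheses in every round. We show that a fixed collection of small ABoxes refutes hypotheses of every size.

\begin{definition}
The ABox $\mathcal S$ has the individuals $x,z,a_\ell,p_k,y_k$ for $k,\ell\in[n]$, and contains the $e$-atoms and the $X_0$-atoms of $\varphi^{\cyc}$. In addition, for each $k$ it contains an $r$-path of length $n$ from $y_k$ through fresh individuals, whose only labels are $\lT$ and $\lF$, both at position $k$. For $u\in\Bits^n$, let
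$$
\E_u:=\mathcal S\cup\{K^{\ell,u_\ell}_0(z)\mid\ell\in[n]\}.
$$
The ABox $\E^-$ is the union of $\mathcal S\cup\{Z_0(z)\}$ with a disjoint copy of $\E_{\lT\cdots\lT}$.
\end{definition}

The only entailed labels missing from these ABoxes are the $N^{\ell,b}_0$ implied by the asserted $K^{\ell,b}_0$. Indeed, adding these and the anonymous trees yields a model.

\begin{lemma}\label{lem:examples}
We have $\E_u,\On_n\models q_w(x)$ whenever $w\neq\bar u$, and $\E^-,\On_n\not\models q_w(x)$ for all $w$.
\end{lemma}

\begin{proof}
In $\mathcal S$, the individual $y_k$ has a conflict at $k$. Thus $\varphi^{\cyc}(x,z)$ holds, and so does $\varphi^{\tree}(x,z)$. The first statement now follows from Lemma~\ref{lem:ont}(b).

In $\U(\E^-)$, each of $z,a_\ell,y_k$ is the root of a directed $r$-tree with no other incoming $r$-edges. Such a root can satisfy $C_\ell$ only if an element at depth $\ell$ has both letters. Hence $y_\ell$ is the only one among them that satisfies $C_\ell$. Since $a_\ell$ and $y_\ell$ have no common $e$-predecessor, $a_\ell$ does not satisfy $S_\ell$. Consequently, $\varphi^{\tree}(x,d)$ implies $d=z$, and the same is true for $\varphi^{\cyc}$. A path from $z$ that spells a word avoids the successors created by \eqref{ax:blank}, which have no letter. It thus ends in the state $Z_n$, without the marker $L_0$. So $z$ does not satisfy $P_{w,0}$.
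\end{proof}

\begin{proposition}\label{prop:eq}
Let $q$ be a unary CQ such that $\E_u,\On_n\models q(x)$ for all $u\in\Bits^n$. Then $\E^-,\On_n\models q(x)$.
\end{proposition}

\begin{proof}
Components of $q$ that do not contain the answer variable can be mapped to the copy of $\U(\E_{\lT\cdots\lT})$ in $\U(\E^-)$. We may thus assume that $q$ is connected. Let $\Pi$ be the direct product of all $\U(\E_u)$, in which a label or an edge is present iff it is present in every coordinate. Write $\hat d$ for the constant tuple with value $d$. Then $q$ holds of $\hat x$ in $\Pi$. It suffices to map the connected component of $\hat x$ homomorphically to $\U(\E^-)$, with $\hat x\mapsto x$.

Call $x$ and the $p_k$ \emph{parents}, and call $z$, the $a_\ell$, and the $y_k$ \emph{children}. In each factor, the $e$-edges lead from parents to children, and the $r$-edges form disjoint directed trees of depth $n$ rooted at the children. Each element of the component of $\hat x$ is therefore a tuple of parents, or belongs to the directed $r$-tree $\tree(v)$ rooted at a tuple $v$ of children. These trees are disjoint, and contain all $r$-edges of the component.

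Tuples of parents have no labels. We map $\hat p_k$ to $p_k$, and every other tuple of parents to $x$. To map $\tree(v)$, we distinguish four cases.

\smallskip\noindent
\emph{Case 1: $v=\hat y_k$.} We project $\tree(v)$ onto the path that starts at $y_k$.

\smallskip\noindent
\emph{Case 2: some coordinate of $v$ is an $a_\ell$.} We choose one such coordinate and project onto it. The tree rooted at $a_\ell$ is the same in $\U(\E^-)$ as in every factor.

\smallskip\noindent
\emph{Case 3: $v=\hat z$.} All states at or below $z$ in $\U(\E_u)$ have a superscript of the form $(\ell,u_\ell)$. No state is therefore shared by the coordinates $u$ and $\bar u$. Thus $\hat z$ has no label, and the other nodes of $\tree(\hat z)$ carry at most one letter and, at depth $n$, possibly markers.

We map $\hat z$ to $z$ and continue downwards, sending nodes of depth $j$ to elements with the state $Z_j$ or $X_j$. Assume that the predecessor of a node has been sent to an element $d$ with the state $G_{j-1}$, where $G\in\{Z,X\}$. If the node has a letter $\beta$, we send it to the successor of $d$ labeled with $\beta$ and $G_j$. Otherwise we send it to a successor of $d$ with the state $X_j$, which exists by \eqref{ax:blank} or \eqref{ax:tree}.

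This preserves edges and letters. By \eqref{ax:mark} it also preserves markers, unless a node with $L_0$ is sent to the state $Z_n$. In that case the path to this node spells a word $w$, and does so in every coordinate. Consider the coordinate $u=\bar w$. Below $z$, the marker $L_0$ occurs there only together with a state $N^{\ell,u_\ell}_n$. The path to such an element has only the letter $u_\ell\neq w_\ell$ at position $\ell$, a contradiction.

\smallskip\noindent
\emph{Case 4: none of the above.} Then one coordinate of $v$ is some $y_k$, and another is $z$ or $y_j$ with $j\neq k$. By the former, $\tree(v)$ has no labels except possibly letters at depth $k$. By the latter, no node has both letters. We choose $\ell\neq k$ and map $\tree(v)$ into the full binary tree rooted at $a_\ell$, with $v\mapsto a_\ell$.

\smallskip
It remains to check the $e$-edges. Consider such an edge from $p$ to $v$. If $p$ is mapped to $x$, then $v$ is not of the form $\hat y_k$, because the only $e$-predecessor of $\hat y_k$ is $\hat p_k$. So $v$ is mapped to $z$ or to some $a_\ell$, and these are $e$-successors of $x$. If $p=\hat p_k$, then every coordinate of $v$ lies in $\{z,y_k\}\cup\{a_\ell\mid\ell\neq k\}$. In each of the four cases the image of $v$ lies in this set as well, and it is thus an $e$-successor of $p_k$.
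\end{proof}

\begin{theorem}\label{thm:el}
Neither \eli concepts nor unary symmetry-free CQs are polynomial query learnable under \el ontologies. More precisely, for each of the two classes, each learner, and each $n\geq2$, there is a run with an ontology of $O(n^2)$ symbols, a target of $O(n^3)$ atoms, and counterexamples of $O(n^2)$ assertions in which the total size of the queries exceeds $\sqrt{2^n-2}$.
\end{theorem}

\begin{proof}
We use $\On_n$ and the targets $q_w$, with $\varphi^{\tree}$ for the first class and $\varphi^{\cyc}$ for the second. These targets are pairwise inequivalent. In fact, $\E_{\bar w}$ entails $q_{w'}(x)$ for all $w'\neq w$ by Lemma~\ref{lem:examples}. If it also entailed $q_w(x)$, then all $\E_u$ would, and hence $\E^-$ would by Proposition~\ref{prop:eq}, contrary to Lemma~\ref{lem:examples}.

The oracle answers as follows.
\begin{itemize}
\item On a membership query with $m$ individuals, it says ``yes'' iff the set $W$ of Proposition~\ref{prop:mq} has at least $2^n-1$ elements. This is correct for all but at most $m^2$ targets.
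\item On a hypothesis $q_H$ with $\E_u,\On_n\not\models q_H(x)$ for some $u$, it returns $(\E_u,x)$. By Lemma~\ref{lem:examples}, this is a counterexample for all targets other than $q_{\bar u}$.
\item On any other hypothesis, it returns $(\E^-,x)$. By Proposition~\ref{prop:eq} and Lemma~\ref{lem:examples}, this is a counterexample for all targets.
\end{itemize}
After queries of total size $s$, all answers are correct for at least $2^n-s^2$ targets. As long as $s^2\leq2^n-2$, two inequivalent targets remain, and the learner cannot stop. It must therefore ask a query that takes the total size beyond $\sqrt{2^n-2}$. Up to that moment, the interaction is a legitimate run for each of the remaining targets.
\end{proof}

\section{Learning by Weakening in \dlh}

In \dlh, the concept names that hold at an element have no effect on its neighbors, so nothing like Lemma~\ref{lem:ont}(c) can happen. We show that a hypothesis that is too strong can then always be weakened efficiently. The overall scheme of forming products and minimizing them is that of \cite{CDK13,FJL21}. From \cite{FJL22b} we take the idea that a counterexample need only guide the weakening, and need not satisfy the new hypothesis. We fix a \dlh ontology $\On$, the signature $\Sigma$, and a target $q_T$ with $v$ variables.

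\subsection{A Polynomial Weakening Relation}

A \emph{type} is a set of basic concepts over $\Sigma$ that is closed under the inclusions of $\On$ whose right-hand side is not $\bot$. Types are closed under intersection. Let $t_R$ be the least type containing $\exists R^-$.

A \emph{structure} $\Bf$ consists of a non-empty set of elements $b$ with types $\tp(b)$, a set of edges over $\Sigma$, and a tuple of distinguished elements, such that $R(b,b')$ implies $\exists R\in\tp(b)$. It is \emph{complete} if, conversely, each $\exists R\in\tp(b)$ is witnessed by an edge. We write $|\Bf|$ for the number of elements. Homomorphisms $h$ preserve the edges and the distinguished tuple, and satisfy $\tp(b)\subseteq\tp(h(b))$. We write $\Bf\to\Bf'$ if there is one.

The complete structure $U(\Bf)$ extends $\Bf$ by all words $bR_1\cdots R_k$ with $k\geq1$, $\exists R_1\in\tp(b)$, and $\exists R_{i+1}\in t_{R_i}$ for $1\leq i<k$. Such a word is called \emph{anonymous}. It has \emph{depth} $k$, type $t_{R_k}$, and \emph{root} $b$. Elements of $\Bf$ have depth $0$ and are their own roots. The new edges are those of the form $R(d,dR)$. Two facts are immediate:
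\begin{itemize}
\item every homomorphism from $\Bf$ to a complete structure extends to $U(\Bf)$;
\item every homomorphism $g:\Bf'\to U(\Bf)$ extends to $\hat g:U(\Bf')\to U(\Bf)$ by $\hat g(bw):=g(b)w$.
\end{itemize}
A \emph{match} is a homomorphism from $q_T$ to $U(\Bf)$ that sends the answer variables to the distinguished tuple. We call $\Bf$ \emph{positive} if there is a match, and \emph{consistent} if no type in $U(\Bf)$ contains the left-hand side of an inclusion with right-hand side $\bot$.

A finite structure $\Bf$ can be written as an ABox, or as a CQ $q_\Bf$, by listing its elements, concept names, and edges, and adding $R(b,bR)$ for every $\exists R\in\tp(b)$. Every model of $\On$ is a complete structure in the obvious way. So if $\Bf$ is consistent, then $U(\Bf)$ is a universal model of this ABox, and one membership query decides whether $\Bf$ is positive. Conversely, an ABox that is consistent with $\On$, together with a tuple, becomes a consistent structure $\Af$ if we drop the symbols outside $\Sigma$ and assign the least possible types. The tuple is an answer to $q_T$ iff $\Af$ is positive, and it is an answer to $q_\Bf$ iff $\Bf\to U(\Af)$.

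\begin{definition}
A finite positive structure is \emph{minimal} if deleting a non-distinguished element, while keeping the types of the others, never leaves a positive structure. For minimal structures we write $\Bf\succ\Bf'$ if $\Bf'\to U(\Bf)$ and $\Bf\not\to U(\Bf')$.
\end{definition}

A finite, consistent, positive structure can be \emph{minimized} with one membership query per element. We call an element \emph{isolated} if it is not distinguished and lies on no edge.

\begin{lemma}\label{lem:root}
Let $\Bf$ be minimal. Then $|\Bf|\leq v$. If $\Bf'$ is positive and $g:\Bf'\to U(\Bf)$, then $\rt\circ g$ is onto $\Bf$. If moreover $|\Bf'|=|\Bf|$, then $\rt\circ g$ is a bijection, and $g$ sends only isolated elements to anonymous ones.
\end{lemma}

\begin{proof}
For every match $h$ in $U(\Bf)$, the map $\rt\circ h$ is onto $\Bf$, since an element that it misses could be deleted. This gives $|\Bf|\leq v$. Applied to $\hat g\circ h'$, for a match $h'$ in $U(\Bf')$, it shows that $\rt\circ g$ is onto, and hence bijective if $|\Bf'|=|\Bf|$. In that case, assume that $g(b)$ is anonymous. Then $b$ is not distinguished. If there were an edge $R(b,b')$, then $g(b)$ and $g(b')$ would have the same root, and so $b=b'$. But anonymous elements have no loops.
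\end{proof}

The next result says that $\succ$ is polynomial in the sense of \cite{BKNP18}, with the bound measured in the target and the signature. Similar bounds on generalization sequences are used in \cite{FJL21}.

\begin{proposition}\label{prop:chain}
The length of every $\succ$-chain is bounded by a polynomial in $v$ and $|\Sigma|$.
\end{proposition}

\begin{proof}
Let $\rho(\Bf)$ be the set of roles that occur in the words of $U(\Bf)$. If $\Bf\succ\Bf'$, then $|\Bf|\leq|\Bf'|\leq v$ by Lemma~\ref{lem:root}, and $\rho(\Bf')\subseteq\rho(\Bf)$. Thus at most $v+2|\Sigma|$ steps of a chain change the number of elements or the set $\rho$.

Consider a step $\Bf\succ\Bf'$ that changes neither, and let $g:\Bf'\to U(\Bf)$. Call an element \emph{absorbed} if it is isolated and its type is contained in $t_R$ for some $R\in\rho(\Bf)=\rho(\Bf')$. If $g(b)$ is anonymous, then $b$ is absorbed by Lemma~\ref{lem:root}. The same holds if $g(b)$ is an absorbed element of $\Bf$. Indeed, the image of a neighbor of $b$ would have the root $g(b)$, so that this neighbor would be $b$ itself, and $g(b)$ would have a loop. Hence $g$ maps the non-absorbed part of $\Bf'$ injectively into the non-absorbed part of $\Bf$.

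Let the \emph{weight} of a structure be the total number of elements, edges, and members of types in its non-absorbed part. Then $\Bf'$ has at most the weight of $\Bf$. If the weights were equal, $g$ would be an isomorphism between the two parts. Its inverse would extend to a homomorphism $\Bf\to U(\Bf')$, by sending each absorbed element to a suitable anonymous one. This contradicts $\Bf\succ\Bf'$. So the weight decreases. As it is at most $v+|\Sigma|v^2+2|\Sigma|v$, only polynomially many such steps can follow each other.
\end{proof}

\subsection{Computing a Weakening}

A counterexample $\Af$ tells the learner that $\Bf\not\to U(\Af)$. Our first task is to replace $U(\Af)$ by a small complete structure with the same property. The construction combines the tree witnesses of \cite{KLTWZ10} with the longest-suffix technique from string matching \cite{AC75}.

\begin{lemma}\label{lem:model}
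Given finite structures $\Af,\Bf$ with $\Bf\not\to U(\Af)$, one can compute in polynomial time a finite complete structure $\Mf$ with $\Af\to\Mf$ and $\Bf\not\to\Mf$.
\end{lemma}

\begin{proof}
Let $V$ be the substructure of $U(\Af)$ consisting of the words without a factor $RR^-$. It is still complete, since $\exists R^-\in\tp(dR)$ is witnessed by $d$.

For every edge $R(b,b')$ of $\Bf$, read in either direction, we compute a partial map $f$ from $\Bf$ to words of roles, called the \emph{exploration} of this edge. We start with $f(b'):=R$. While there is an edge $S(c,c')$ such that $f(c)$ is defined and non-empty and $f(c')$ is undefined, we choose one and put
$$
f(c'):=\begin{cases}
u&\text{if } f(c)=uS^-,\\
f(c)S&\text{if $f(c)$ does not end in $S^-$.}
\end{cases}
$$
Let $\mathcal W$ consist of the words $\xi u$, where $\xi$ is a role or an element of $\Af$, and $u$ is empty or a prefix of a value of some exploration. This set has polynomial size and is closed under non-empty prefixes. The \emph{memory} $\mem(d)$ of $d\in V$ is the longest suffix of $d$ that belongs to $\mathcal W$. With $p:=|\Bf|+2$, we define
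$$
\mu(d):=\big(\mem(d),\ \mathit{depth}(d)\bmod p\big),
$$
and refer to the two entries as the memory and the \emph{counter} of $\mu(d)$. Let $\Mf$ be the image of $V$ under $\mu$. Types are well defined, since the type of a word depends only on its last symbol. The structure $\Mf$ is complete and contains a copy of $\Af$. By closure under prefixes, $\mem(dS)$ is the longest suffix of $\mem(d)S$ in $\mathcal W$. Thus $\mu(d)$ and $S$ determine whether $dS\in V$ and, if so, the value $\mu(dS)$. Hence $\Mf$ can be computed in polynomial time.

Call an edge of the form $S(\mu(d),\mu(dS))$ \emph{descending}, and the same edge read backwards \emph{ascending}. Every edge with an endpoint outside $\Af$ is of one of these kinds. It is not of both, since they change the counter by $+1$ and $-1$, respectively, and $p\geq3$.

Now assume that $h:\Bf\to\Mf$. We derive the contradiction $\Bf\to V$.

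\medskip\noindent
\emph{\textbf{Claim:}} Let $h$ send $R(b,b')$ to a descending edge, let $f$ be the exploration of $R(b,b')$, and let $\xi$ be the last symbol of the memory of $h(b)$. Then $\xi f(c)$ is a suffix of the memory of $h(c)$ whenever $f(c)$ is defined. Moreover, an edge chosen by the exploration is sent to a descending edge if it lengthens the word, and to an ascending edge otherwise.

\smallskip\noindent
\emph{Proof of claim.} A word in $\mathcal W$ is a suffix of $d$ iff it is a suffix of $\mem(d)$, and all words $\xi f(c)$ belong to $\mathcal W$. This yields the statement for $b'$. Consider a step along $S(c,c')$, and assume the statement for $c$. As $f(c)$ is non-empty, $h(c)$ lies outside $\Af$. If the image of the edge is descending, then $h(c)=\mu(d)$ and $h(c')=\mu(dS)$ for some $dS\in V$. Here $d$ ends in $\xi f(c)$ and does not end in $S^-$. So $f(c')=f(c)S$, and $dS$ ends in $\xi f(c')$. If the image is ascending, then $h(c)=\mu(dS^-)$ and $h(c')=\mu(d)$ for some $d$. So $f(c)=f(c')S^-$, and $d$ ends in $\xi f(c')$. This proves the claim.

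\medskip
We now treat each connected component of $\Bf$ separately.

\smallskip\noindent
\emph{Case 1: $h$ sends some element of the component into $\Af$.} Call these elements \emph{top}. An edge from a top to a non-top element is sent to a descending edge, and the claim applies to it with $\xi$ an element of $\Af$. Such a symbol can only begin a word. So the memory of $h(c)$ equals $\xi f(c)$ for all explored $c$, and $f(c)$ is empty iff $c$ is top. Thus these explorations stop only at top elements, and together they reach all non-top elements of the component. Every memory in the image of the component therefore begins with an element of $\Af$, which means that $h(c)$ has a unique preimage under $\mu$. Taking these preimages gives a homomorphism to $V$.

\smallskip\noindent
\emph{Case 2: otherwise.} The component then has no distinguished element. Since $p>|\Bf|$, some counter value is not used by $h$. Cutting the cycle of counter values there, we obtain an integer $\delta(c)$ for each $c$ in the component that increases by exactly one along edges sent to descending edges. We normalize the least value to $0$, and call $c$ \emph{top} if $\delta(c)=0$. Every edge leaving a top element is sent to a descending edge, and by the claim its exploration satisfies $|f(c)|=\delta(c)$. Again these explorations stop only at top elements, and together they reach all non-top elements.

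By the claim, if two top elements are joined by a path through non-top elements, then the memories of their images end in the same role. By connectedness, one role $\xi$ serves for all top elements. Hence the memory of each $h(c)$ ends in a word $\xi u_c$ with $|u_c|=\delta(c)$. If $S(c,c')$ is sent to a descending edge, then $u_{c'}=u_cS$. For any $d\in V$ ending in $\xi$, the map $c\mapsto du_c$ is thus a homomorphism from the component to $V$.
\end{proof}

The natural next hypothesis would be the product $U(\Bf)\times\Mf$, but this may be infinite. We form the product only on the non-anonymous part, and let the ontology generate the rest.

\begin{proposition}\label{prop:step}
Let $\Bf$ be minimal, and let $\Af$ be finite and positive with $\Bf\not\to U(\Af)$. Then one can compute in polynomial time a positive structure $\Bf'$ with $\Bf'\to U(\Bf)$ and $\Bf\not\to U(\Bf')$.
\end{proposition}

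\begin{proof}
Compute $\Mf$ by Lemma~\ref{lem:model}. Let $\Bf^+$ extend $\Bf$ by an isolated element $c_R$ of type $t_R$ for each $R\in\rho(\Bf)$; this set of roles is found by a reachability computation. There is a homomorphism $\iota:\Bf^+\to U(\Bf)$ that is the identity on $\Bf$ and sends $c_R$ to a word ending in $R$.

To obtain $\Bf'$, we start with the direct product $\Bf^+\times\Mf$, in which types are intersected and the distinguished tuples are paired. For every $b$ and $R$ such that $\exists R\in\tp((b,m))$ for some $m$, we add a single element $[b,R]$ of type $t_R$, with an $R$-edge from each such $(b,m)$ to $[b,R]$. Setting $\pi((b,m)):=\iota(b)$ and $\pi([b,R]):=\iota(b)R$ defines a homomorphism $\pi:\Bf'\to U(\Bf)$.

To see that $\Bf'$ is positive, take a match in $U(\Bf)$. If it sends a component of $q_T$ entirely to anonymous elements, then the image of this component contains a word $dR$ that is a prefix of all its other words. We replace this prefix by $c_R$. In this way we obtain a match $h$ in $U(\Bf^+)$ that sends some variable of every component into $\Bf^+$. Since $\Af$ is positive and $U(\Af)\to\Mf$, there is also a homomorphism $h'$ from $q_T$ to $\Mf$. We define
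$$
h''(y):=\begin{cases}
(h(y),h'(y))&\text{if } h(y)\in\Bf^+,\\
[b,R]\,w&\text{if } h(y)=bRw.
\end{cases}
$$
If $h$ sends an atom $R(y_1,y_2)$ to $R(b,bR)$, then $\exists R$ belongs to the types of both $b$ and $h'(y_1)$. So $[b,R]$ exists, and $h''$ preserves this atom. Whenever $h(y)=bRw$, such an atom lies on a path from $y$ to a variable sent into $\Bf^+$, and hence $h''$ is well defined. All other atoms are clearly preserved. Thus $h''$ is a match in $U(\Bf')$.

Finally, assume that $s:\Bf\to U(\Bf')$. The map $\hat\pi$ sends everything outside $\Bf^+\times\Mf$ to anonymous elements. By Lemma~\ref{lem:root}, applied to $\hat\pi\circ s$, the map $s$ therefore sends all non-isolated elements into $\Bf^+\times\Mf$. We can project these to $\Mf$. For the isolated elements, observe that every type in $U(\Bf')$ is contained in a type of $\Mf$. This is clear for the product. It follows inductively for the other elements, because if $\exists R$ occurs in a type of the complete structure $\Mf$, then $t_R$ is contained in a type of $\Mf$. Altogether we obtain $\Bf\to\Mf$, a contradiction.
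\end{proof}

\paragraph{Learning algorithm:}
first propose the CQ with a single variable that carries all concept names and all loops over $\Sigma$, and fills every answer position. If a counterexample is returned, turn it into a structure and minimize it, obtaining $\Bf$. Then repeat the following until the oracle confirms equivalence: propose $q_\Bf$, turn the counterexample into a structure $\Af$, compute $\Bf'$ by Proposition~\ref{prop:step}, and replace $\Bf$ by the result of minimizing $\Bf'$.

\begin{theorem}\label{thm:lite}
CQs are polynomial time learnable under \dlh ontologies.
\end{theorem}

\begin{proof}
Counterexamples are consistent with $\On$, since an inconsistent ABox entails every query. The first hypothesis implies every CQ over $\Sigma$ of the given arity, so the first counterexample yields a consistent positive structure $\Af_0$. Every structure submitted in a membership query maps to $U(\Af_0)$ and is thus consistent. Hence minimization works as described.

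Whenever $\Bf$ is positive, $q_\Bf$ implies $q_T$ under $\On$. A counterexample $\Af$ is then positive and satisfies $\Bf\not\to U(\Af)$, so Proposition~\ref{prop:step} applies. Its conclusions are preserved when $\Bf'$ is minimized. The successive values of $\Bf$ therefore form a $\succ$-chain, which has polynomial length by Proposition~\ref{prop:chain}. Each of them has at most $v$ elements by Lemma~\ref{lem:root}. Thus each round takes time polynomial in the sizes of $q_T$, $\On$, $\Sigma$, and the current counterexample.
\end{proof}

\section{Conclusions}

We have shown that CQs can be learned in polynomial time under \dlh ontologies, but not under \el ontologies. In the latter case, dropping either of the two restrictions imposed in \cite{FJL21} already leads to an exponential lower bound. Both proofs turn on whether a positive example can be weakened in an informative way. In \dlh this is always possible. In \el the ontology can undo one kind of weakening, and an upper neighbor inside the target can undo the other.

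The ontologies $\On_n$ grow with $n$, as the learning model permits. It would be interesting to know whether some fixed \el ontology gives a lower bound with small counterexamples, and what happens if hypotheses may be unions of CQs, which Proposition~\ref{prop:eq} does not cover.

Our algorithm does not handle role inclusions, functional roles, or qualified existential restrictions on right-hand sides. In particular, Lemma~\ref{lem:model} relies on a role determining at most one neighbor of an anonymous element of $V$, which fails in the presence of role inclusions. Whether all CQs can be learned in polynomial time under OWL\,2\,QL ontologies thus remains open.

\end{document}
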